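\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Flexibility of planar graphs of girth six, without discharging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac proved that planar graphs
of girth at least six with lists of size three are weighted
$\varepsilon$-flexible for some $\varepsilon>0$. Cambie, Cames van Batenburg
and Zhu found a shorter proof, with the optimal value $\varepsilon=1/3$. Both
proofs use discharging. We give a self-contained proof of about one page, also
with $\varepsilon=1/3$. It uses no discharging, no case analysis on degrees and
no reduction to $2$-connected graphs. All three are replaced by one extremal
choice: take a smallest subtree on which $3-\deg(v)$ sums to at least~$2$.
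\end{abstract}

\section{Introduction}

Graphs are finite and simple, and connected graphs are nonempty. A
\emph{$3$-assignment} $L$ gives each vertex $v$ of a graph $G$ a list $L(v)$ of
three colors. An \emph{$L$-coloring} is a proper coloring $\varphi$ with
$\varphi(v)\in L(v)$ for all $v$. Following Dvo\v{r}\'ak, Norin and
Postle~\cite{DNP}, we say that $G$ with $L$ is \emph{weighted
$\varepsilon$-flexible} if for every choice of weights $w(v,c)\ge0$ there is an
$L$-coloring $\varphi$ such that
\[
  \sum_{v\in V(G)} w(v,\varphi(v))\ \ge\
  \varepsilon\sum_{v\in V(G)}\sum_{c\in L(v)} w(v,c).
\]
We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
Every planar graph of girth at least six, with any $3$-assignment, is weighted
$\frac13$-flexible.
\end{theorem}

The constant $\frac13$ is best possible, as one sees by taking all weights equal.

\paragraph{Previous proofs.}
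With a very small constant in place of $\frac13$, this is the main theorem of
Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac~\cite{DMMP}. They use
several families of reducible configurations with up to $29$ vertices, and
discharging on vertices and faces. Bi and Bradshaw~\cite{BB} extended their
result to all graphs of maximum average degree less than~$3$, with
$\varepsilon=2^{-30}$. Bradshaw, Choi and Kostochka~\cite{BCK} improved this
constant to $\frac15$ by a potential argument.

The constant $\frac13$, and the simplest previous proof that we know of, are
due to Cambie, Cames van Batenburg and Zhu~\cite[Sections 7 and 9]{CCZ}. Call a
tree $T$ in $G$ \emph{removable} if it is an induced subgraph and each of its
vertices has at most one neighbor outside $T$. Removable paths and subdivided
stars of bounded size already occur in~\cite{DMMP}. The proof in~\cite{CCZ} has
two parts.
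\begin{enumerate}
\item[(a)] A random coloring that is uniform on every list can be extended over
a removable tree of any size.
\item[(b)] Every $2$-connected graph with average degree less than $3$ and at
least two vertices of degree two has a removable tree~\cite[Lemma~9.1]{CCZ}.
This is proved by bounding the number of vertices of degree two that can be
reached from a given vertex through vertices of degree at most three, and then
discharging.
\end{enumerate}
To apply (b), one must also deal with cut vertices and count the vertices of
degree two.

The same authors recently gave a very short proof of the analogous theorem for
triangle-free planar graphs and lists of size four, by constructing four
disjoint $L$-colorings~\cite{CCZ2}. Theorem~\ref{thm:main} cannot be proved in
that way: there are planar graphs of arbitrarily large girth with
$3$-assignments that do not admit three disjoint colorings~\cite{CCZ}.

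\paragraph{What is new.}
Our contribution is the proof of Lemma~\ref{lem:tree}, which finds a removable
tree directly from the number of edges. It replaces all of part (b), together
with the reductions needed to apply it. The argument is one paragraph long and
treats vertices of all degrees alike.

The extension step (a) is due to~\cite{CCZ}, and the use of random colorings
goes back to~\cite{DNP}. We prove both steps in the form we need, so the only
result we quote in the proof is Euler's formula. We claim no novelty for the
statements of Theorems~\ref{thm:main} and~\ref{thm:random}, which also follow
from~\cite{CCZ}.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{lem:tree}
Every connected graph $G$ with $2|E(G)|\le 3|V(G)|-2$ has a removable tree.
\end{lemma}

\begin{proof}
For a subtree $T$ of $G$, not necessarily induced, define its \emph{surplus} to
be the integer
\[
  s(T)=\sum_{v\in V(T)}\bigl(3-\deg_G(v)\bigr).
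\]
A spanning tree has surplus $3|V(G)|-2|E(G)|\ge2$. Let $T$ be a subtree with
$s(T)\ge2$ and as few vertices as possible. Deleting any edge of $T$ leaves two
smaller trees. Their surpluses are at most $1$ and sum to at least $2$, so both
equal~$1$. Hence, for every vertex $v$ of $T$, each of the $\deg_T(v)$
components of $T-v$ has surplus~$1$. Therefore
\[
  2\le s(T)=3-\deg_G(v)+\deg_T(v),
\]
so at most one edge at $v$ is not an edge of $T$. Moreover, no edge of $G$
joins two components of $T-v$, since together with them it would form a smaller
tree of surplus~$2$. Any two vertices of $T$ that are not adjacent in $T$ lie
in different components of $T-v$ for some $v$, so $T$ is induced.
\end{proof}

Call a graph \emph{sparse} if $2|E(H)|\le 3|V(H)|-2$ for each of its connected
subgraphs $H$.

\begin{theorem}\label{thm:random}
Every sparse graph $G$ with a $3$-assignment $L$ has a random $L$-coloring
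$\varphi$ such that $\Pr[\varphi(v)=c]=\frac13$ for all $v\in V(G)$ and
$c\in L(v)$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, the graph with no vertices being trivial. By
Lemma~\ref{lem:tree}, applied to a component, $G$ has a removable tree $T$. Let
$\varphi$ be the random coloring of $G-V(T)$ given by induction.

First we discard one color $d(v)$ from the list of each $v\in V(T)$. If $v$ has
a neighbor $u$ outside $T$, fix a bijection $\pi_v\colon L(u)\to L(v)$ that is
the identity on $L(u)\cap L(v)$, and let $d(v)=\pi_v(\varphi(u))$. Otherwise
choose $d(v)\in L(v)$ uniformly at random. In both cases $d(v)$ is uniformly
distributed on $L(v)$, and neither color of $M(v)=L(v)\setminus\{d(v)\}$
appears on a neighbor of $v$ outside~$T$.

Next we write $M(v)=\{\alpha(v),\beta(v)\}$ in such a way that $\alpha$ and
$\beta$ are both proper colorings of~$T$. Do this arbitrarily at a root and
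work outwards. At a vertex $v$ with parent $p$, put $\beta(v)=\alpha(p)$ if
$\alpha(p)\in M(v)$, put $\alpha(v)=\beta(p)$ if $\beta(p)\in M(v)$, and fill
any remaining places with the remaining colors of $M(v)$. This is possible
because $\alpha(p)\ne\beta(p)$, and it ensures that $\alpha(v)\ne\alpha(p)$ and
$\beta(v)\ne\beta(p)$.

Finally, extend $\varphi$ to $T$ by $\alpha$ or by $\beta$, according to one
independent toss of a fair coin. Since $T$ is induced, the result is an
$L$-coloring of $G$. For $v\in V(T)$ and $c\in L(v)$ we have
\[
  \Pr[\varphi(v)=c]=\tfrac12\Pr[d(v)\ne c]
  =\tfrac12\cdot\tfrac23=\tfrac13. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a plane graph of girth at least six, and let $H$ be a connected
subgraph with $n$ vertices, $m$ edges and $f$ faces. If $H$ is a tree, then
$2m=2n-2\le3n-2$. Otherwise the boundary of every face of $H$ contains a cycle,
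so $6f\le2m$, and Euler's formula $n-m+f=2$ gives $2m\le3n-6$. Thus $G$ is
sparse. For any $3$-assignment $L$ and any weights $w$, the random coloring of
Theorem~\ref{thm:random} satisfies
\[
  \mathbb{E}\sum_{v\in V(G)} w(v,\varphi(v))
  =\frac13\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c),
\]
and some $L$-coloring attains at least this expectation.
\end{proof}

\section{Remarks}

Nothing in this section is needed for the proof.

\paragraph{Where the surplus comes from.}
The degrees in a tree $T$ sum to $2|V(T)|-2$, so $s(T)\ge2$ is equivalent to
\[
  \sum_{v\in V(T)}\bigl(\deg_G(v)-\deg_T(v)\bigr)\le|V(T)|.
\]
This says that, \emph{on average}, a vertex of $T$ meets at most one edge not
in $T$. In a smallest such tree the same holds at \emph{every} vertex. The idea
is analogous to the textbook passage from large average degree to large minimum
degree by taking a minimal subgraph.

\paragraph{An exact criterion.}
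The proof of Lemma~\ref{lem:tree} can start from any subtree of surplus at
least~$2$, and it uses nothing about the number $3$. It therefore shows that,
for every integer $k\ge2$ and every graph $G$, the first of the following
statements implies the second.
\begin{enumerate}
\item[(i)] There is a set $X\subseteq V(G)$ such that $G[X]$ is connected and
$\sum_{v\in X}\deg_G(v)\le k|X|-2$.
\item[(ii)] There is an induced tree in $G$ each of whose vertices has at most
$k-2$ neighbors outside it.
\end{enumerate}
The two statements are in fact equivalent. If a tree as in (ii) has $t$
vertices, then their degrees in $G$ sum to at most $2(t-1)+(k-2)t=kt-2$.

The case $k=3$ contains statement (b) of the introduction. Let $G$ satisfy the
hypotheses of~(b). If $G$ has maximum degree at most three, then (i) holds with
$X=V(G)$. If some vertex $v$ has degree at least four, then (i) holds with
$X=V(G)\setminus\{v\}$.

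\paragraph{Correspondence coloring.}
The result of~\cite{CCZ} holds more generally for correspondence coloring, in
which each edge $uv$ carries a matching of forbidden pairs between $L(u)$ and
$L(v)$. So does our proof. Take $\pi_v$ to be any bijection extending the
matching on $uv$. In the tree, let $\beta(v)$ be the color of $M(v)$ matched to
$\alpha(p)$, and $\alpha(v)$ the color of $M(v)$ matched to $\beta(p)$, whenever
these exist. Nothing else changes.

In this setting the definition of sparse cannot be relaxed to
$2|E(H)|\le3|V(H)|-1$. The graph obtained from $K_4$ by subdividing one edge
satisfies the relaxed condition, but for suitable matchings it has no random
coloring that is uniform on every list~\cite{CCZ}.

\begin{thebibliography}{9}

\bibitem{BB}
R.~Bi and P.~Bradshaw,
Flexible list coloring of graphs with maximum average degree less than~$3$,
arXiv:2310.02979.

\bibitem{BCK}
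P.~Bradshaw, I.~Choi and A.~Kostochka,
Flexible DP $3$-coloring of sparse multigraphs,
arXiv:2510.13043.

\bibitem{CCZ}
S.~Cambie, W.~Cames van Batenburg and X.~Zhu,
Disjoint list-colorings for planar graphs,
arXiv:2312.17233.

\bibitem{CCZ2}
S.~Cambie, W.~Cames van Batenburg and X.~Zhu,
List packing for graphs with small arboricity,
arXiv:2611.24832.

\bibitem{DMMP}
Z.~Dvo\v{r}\'ak, T.~Masa\v{r}\'ik, J.~Mus\'ilek and O.~Pangr\'ac,
Flexibility of planar graphs of girth at least six,
\emph{J. Graph Theory} 95 (2020), 457--466; arXiv:1902.04069.

\bibitem{DNP}
Z.~Dvo\v{r}\'ak, S.~Norin and L.~Postle,
List coloring with requests,
\emph{J. Graph Theory} 92 (2019), 191--206.

\end{thebibliography}

\end{document}
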